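# Constrained Gray Sequences, One Vertex at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knuth and Ruskey showed that the bit patterns obeying the inequalities of an oriented forest can be listed by single-bit changes, in constant time per change. We give a short proof. The vertices are added one at a time in preorder, and the induction rests on one fact: in the column of bits most recently added, every run except the first and last has even length. The same fact leads to a two-statement coroutine and a one-pass computation of the starting pattern. A stack and a buffer then make the generation loopless.

&nbsp;

Given a directed graph on $n$ vertices, call $a_1\ldots a_n\in\{0,1\}^n$ a *pattern* if $a_j\le a_k$ for every arc $j\to k$. A *Gray path* is a list of distinct strings in which neighbors differ in exactly one bit. The patterns cannot always be arranged in such a list; two opposite arcs, for instance, allow only 00 and 11. But they can when the digraph is *totally acyclic*, meaning that it becomes a forest when directions are ignored. We shall prove the following result of Knuth and Ruskey [7], in its strongest form.

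**Theorem.** *The patterns of a totally acyclic digraph can be arranged in a Gray path. After $O(n)$ steps of initialization, this path can be generated in $O(n)$ words of memory, with $O(1)$ steps in the worst case from each pattern to the next.*

Steps are counted on a random-access machine with words of $O(\log n)$ bits. An algorithm with such a worst-case guarantee is called *loopless*, after Ehrlich [3].

Koda and Ruskey [8] treated rooted forests whose arcs all point the same way, and Li and Ruskey [9] presented a Gray code for arbitrary orientations in 1995. The proof in [7] associates two families of subtrees with each vertex, forms a reflected product of paths for each family, and makes the two products meet. A case analysis of the initial, transitional, and final bits of these paths supplies the starting pattern. That paper obtains constant amortized time. For the loopless bound it refers to Knuth's program SPIDERS [6], which uses focus pointers and lazily updated links. Bird [1] later derived a loopless algorithm by the laws of functional programming, again assembling the path from paths for subtrees.

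Our aim is a simpler proof, not a new ordering. We never combine two paths; we only lengthen the strings of one path by a bit. Letting a new last coordinate sweep back and forth is the classical recipe for reflected codes [5], and Li and Sawada [10] have applied it to many sets of strings. The new ingredient here is a parity invariant, which shows that the recipe still works when the new bit is sometimes forbidden to move.

Section 1 describes the construction and tries it on examples. Section 2 proves that it always succeeds. Section 3 expresses it by coroutines, and Section 4 computes the first pattern. Sections 5 and 6 bound the running time, first on the average and then in the worst case. No earlier result is assumed.

**1. Doubling.** Introduce a vertex 0, with an arc from 0 to one vertex of each component, and fix $a_0=0$. The new arcs impose no restriction, and we now have a tree rooted at 0. Renumber its vertices in preorder, so that each subtree occupies an interval of numbers beginning with its root. A depth-first search does this in $O(n)$ steps, and it lists the children of each vertex in increasing order.

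Let $p_k$ be the parent of vertex $k\ge1$. Put $t_k=1$ if the arc between them is $p_k\to k$, and $t_k=0$ if it is $k\to p_k$. In both cases the inequality on that arc says
$$a_{p_k}=t_k\quad\text{implies}\quad a_k=t_k. \tag{1}$$
We say that $k$ is *tied* when $a_{p_k}=t_k$, and *free* otherwise. A string $a_0\ldots a_k$ is *legal* if $a_0=0$ and (1) holds at vertices $1,\ldots,k$. The patterns are the legal strings $a_0\ldots a_n$, with $a_0$ omitted.

Let $L_0$ be the list whose only string is 0. Given $L_{k-1}$ and a *starting bit* $s_k$, form $L_k$ by the following **doubling rule**:

> Set $x:=s_k$. For each string $\alpha$ of $L_{k-1}$ in turn, write down $\alpha x$; then, if $k$ is free in $\alpha$, complement $x$ and write down $\alpha x$ again.

If $L_{k-1}$ is a Gray path, so is $L_k$, because $\alpha$ and $x$ never change at the same time. If $L_{k-1}$ consists of all the legal strings of its length, so does $L_k$, provided that
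$$x=t_k\quad\text{whenever the rule reaches a string in which $k$ is tied.} \tag{2}$$
The whole problem is to secure (2).

If the digraph has no arcs, no vertex is ever tied, and starting bits of 0 give the reflected binary code. For a more instructive case, take the constraints
$$a_1\le a_2\ge a_3\le a_4,\qquad a_5\le a_3,$$
so that $p_1\ldots p_5=01233$ and $t_1\ldots t_5=11010$. The starting bits 00010 yield these lists, with $a_0$ omitted:

```
L1:  0  1
L2:  00  01  11
L3:  000  010  011  111  110
L4:  0001  0000  0100  0101  0111  1111  1101  1100
L5:  00010  00000  01000  01010  01110  01111  11111  11110  11010  11000
```

The choice $s_4=1$ is necessary, since $s_4=0$ would lead to the illegal string 0110. Notice also that vertex 5 is tied in the first four strings of $L_4$ and in the last two. Between them lie exactly two strings in which it is free, so $x$ is back at 0 when it is needed. We shall see that such gaps always have even length.

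**2. Even runs.** *Column $j$* of a list is the sequence of its bits $a_j$. A *run* is a maximal block of equal consecutive entries in a column, and a run is *inner* if it is neither the first nor the last. We claim that the starting bits can be chosen so that, for $0\le k\le n$,

(A) *$L_k$ is a Gray path through all legal strings $a_0\ldots a_k$;*

(B) *every inner run in column $k$ of $L_k$ has even length.*

Both statements are trivial for $k=0$. Let $k\ge1$, assume them for all smaller indices, and write $p=p_k$.

In passing from $L_p$ to $L_{k-1}$, each string is replaced by a block consisting of all its legal extensions. The vertices $p+1,\ldots,k-1$ are descendants of $p$, because we are using preorder, so their constraints involve no earlier bit except $a_p$. Hence the length of the block is a number $m_k(a_p)\ge1$ that depends only on $a_p$. Each run of $b$'s in column $p$ therefore has its length multiplied by $m_k(b)$. By (B) for $p$, *the inner runs in column $p$ of $L_{k-1}$ have even length.*

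The runs of that column cut $L_{k-1}$ into *stretches*, in which $k$ is alternately tied and free. Let $l_k$ be the length of the first stretch, and choose
$$s_k=\begin{cases}t_k,&\text{if $k$ is tied in the first stretch;}\\ (t_k+l_k)\bmod 2,&\text{if $k$ is free in the first stretch.}\end{cases} \tag{3}$$
Then $x=t_k$ at the end of the first stretch. Every inner stretch leaves $x$ as it found it, since it complements $x$ either not at all or an even number of times. Thus $x=t_k$ at the beginning of every stretch after the first, and so throughout every tied stretch. This proves (2), and hence (A).

Column $k$ of $L_k$ changes precisely between the two copies of each doubled string. So an inner run consists of the second copy of one doubled string, the first copy of the next, and the undoubled strings between them. Those undoubled strings, if there are any, form an inner stretch. The length of the run is therefore 2 plus an even number, which proves (B).

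The induction is complete, and $L_n$ is the Gray path of the theorem.

**3. Coroutines.** The doubling rule is already a program. In the notation of [7], where an invoked coroutine resumes just after its latest **return**, it reads as follows:

```
Boolean coroutine poke[k];
  while true do begin
    if a[p[k]] ≠ t[k] then begin a[k] := 1 − a[k]; return true end;
    if k > 1 then return poke[k−1] else return false;
  end.
```

Start with $a_0\ldots a_n=0s_1\ldots s_n$ and with every coroutine at the top of its loop. One trip around the loop treats one string $\alpha$, with $a[k]$ in the role of $x$, and then asks for the next $\alpha$. By induction on $k$, successive invocations of $poke[k]$ move $a_0\ldots a_k$ along $L_k$. They return *true* until the list is exhausted, and then return *false* without changing anything.

At that moment every coroutine involved is about to begin its loop again. The doubling rule applied to the reverse of $L_{k-1}$, starting from the final value of $x$, gives the reverse of $L_k$. Further invocations therefore retrace the path backward, then forward, and so on.

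Apart from the test on $a[p[k]]$, this is the coroutine that Knuth and Ruskey use for digraphs with *no* arcs. One extra test, together with the right starting pattern, handles the general case.

**4. The first pattern.** To evaluate (3) we need $l_k$ modulo 2. Let $r_k$ be the length of the first run in column $k$ of $L_k$, and put $s_0=0$, so that $L_k$ begins with $s_0\ldots s_k$. Then $r_0=1$. For $k\ge1$ and $p=p_k$, Section 2 gives
$$l_k=r_p\,m_k(s_p),\qquad r_k=\begin{cases}l_k+1,&\text{if }s_p=t_k;\\ 1,&\text{otherwise.}\end{cases} \tag{4}$$
Indeed, the first run in column $k$ ends with the first copy of the first doubled string. Such a string always exists: children of 0 are always free, and if $p>0$ then column $p$ contains both values, because $00\ldots0$ and $01\ldots1$ are legal.

Let $w_j(b)$ be the number of ways to label the proper descendants of $j$, subject to (1), when $a_j=b$. When the parent of $j$ has label $b$, the subtree rooted at $j$ can be labeled in $w_j(b)$ ways if $b=t_j$, and in $w_j(0)+w_j(1)$ ways otherwise. The product of these numbers over the children $j<k$ of $p$ is $m_k(b)$, and their product over all children of $p$ is $w_p(b)$. So one traversal computes everything, with all arithmetic done modulo 2:

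```
procedure launch(p);
  begin w[p,0] := w[p,1] := 1;
  for each child k of p, in increasing order, do begin
    comment now w[p,b] ≡ m_k(b) for b = 0 and b = 1;
    l := r[p] × w[p,s[p]];
    if s[p] = t[k] then begin s[k] := t[k]; r[k] := l + 1 end
    else begin s[k] := t[k] + l; r[k] := 1 end;
    launch(k);
    b := t[k];
    w[p,b] := w[p,b] × w[k,b];
    w[p,1−b] := w[p,1−b] × (w[k,0] + w[k,1]);
    end
  end.
```

After setting $s[0]:=0$ and $r[0]:=1$, the call $launch(0)$ finds the first pattern in $O(n)$ steps. On the nine-vertex running example of [7] it gives 000001100, the starting pattern found there.

**5. A stack of free vertices.** The coroutines lose time by passing requests through tied vertices. The remedy is to keep only the free ones. This is the "active list" of [7], which we maintain as a stack.

In a given string $a$ of $L_n$, call a free vertex $k$ *awake* if $a_0\ldots a_k$ is the first of the two copies made by the doubling rule, and *asleep* if it is the second. If no free vertex is awake, $a$ is the last string of $L_n$.

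Otherwise let $k$ be the largest awake vertex. Then $a$ is the last string that begins with $a_0\ldots a_k$, and its successor is the first string that begins with $a_0\ldots a_{k-1}\bar a_k$. By (A), the two differ only in bit $k$. In the successor, the free vertices less than $k$ keep their states, $k$ is asleep, and all free vertices greater than $k$ are awake. Moreover, every child of $k$ switches between free and tied, and no other vertex does.

Keep the free vertices on a stack in increasing order, with the largest on top. Initially these are the free vertices of the first pattern, all awake. By the preceding paragraph, the following *move* advances to the next pattern:

1. Pop sleeping vertices until an awake vertex $k$ is on top. Let $Z$ be the list of popped vertices, in increasing order. (If the stack becomes empty, stop.)
2. Complement $a_k$ and put $k$ to sleep.
3. Merge $Z$ with the list of $k$'s children, discarding every vertex that occurs in both. Push the survivors in increasing order, all awake.

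Each child of $k$ is either popped or pushed. Hence a move takes constant time, plus constant time for each pop and each push.

Now consider any $m$ consecutive moves. Only sleeping vertices are popped, at most $n$ vertices are asleep at the outset, and each move puts at most one more to sleep. So there are at most $m+n$ pops. The stack never holds more than $n$ vertices, so there are at most $m+2n$ pushes. Therefore
$$\text{any $m$ consecutive moves take $O(m+n)$ steps.} \tag{5}$$

**6. Working ahead.** Since (5) holds everywhere along the path, a small buffer evens out the work. This device is due to Uno [11]; Herter and Rote [4] and Brenner and Fink [2] have also used it for Gray codes.

Let a *producer* run the algorithm of Section 5 on a private copy of the bits. At each move it records the index $k$, or a stop mark, filling two buffers of length $n$ alternately. By (5) there is an absolute constant $c$ such that it fills a buffer, or stops, within $cn$ instructions. It fills the first buffer during initialization.

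A *consumer* visits the first pattern and then repeats the following actions until it reads the stop mark. It takes the next index from its buffer, complements that bit of the public pattern, and visits the result. Then it lets the producer execute $c$ more instructions toward filling the other buffer; the producer idles if that buffer is full or if it has stopped. Suspending and resuming the producer costs constant time, as with any coroutine.

By the time the consumer has read $n$ indices, the producer has been granted $cn$ instructions. The other buffer is therefore ready, and the buffers exchange roles. Thus consecutive visits are separated by $O(1)$ steps, while the initialization time and the memory are both $O(n)$. The theorem is proved.

**7. Conclusions.** A new bit has only one duty, which is to return to its forced value before its parent ties it down. It can do so because its parent's inner runs have even length, and in doing so it acquires inner runs of even length itself. Preorder ensures that the vertices added between parent and child merely multiply those lengths.

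For arbitrary acyclic digraphs a single-bit path need not exist [7]. Brenner and Fink [2] have recently given a loopless algorithm for that general problem, changing up to three bits at a time. It would be interesting to know whether an invariant like (B) yields single-bit paths for a natural class of digraphs in which a new vertex may have several earlier neighbors.

### References

[1] Richard S. Bird, "Spider spinning for dummies," in *Advanced Functional Programming*, Lecture Notes in Computer Science **5832** (Springer, 2009), 39–65.

[2] Sofia Brenner and Jiří Fink, "Constant delay Gray code enumeration of ideals and antichains in posets," arXiv:2603.28118 (2026).

[3] Gideon Ehrlich, "Loopless algorithms for generating permutations, combinations, and other combinatorial configurations," *Journal of the ACM* **20** (1973), 500–513.

[4] Felix Herter and Günter Rote, "Loopless Gray code enumeration and the Tower of Bucharest," *8th International Conference on Fun with Algorithms*, LIPIcs **49** (2016), article 19; arXiv:1604.06707.

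[5] Donald E. Knuth, *The Art of Computer Programming*, Volume 4A (Addison–Wesley, 2011), Section 7.2.1.1.

[6] Donald E. Knuth, SPIDERS, a program available at `https://cs.stanford.edu/~knuth/programs/spiders.w`.

[7] Donald E. Knuth and Frank Ruskey, "Efficient coroutine generation of constrained Gray sequences," arXiv:cs/0404058 (2004).

[8] Yasunori Koda and Frank Ruskey, "A Gray code for the ideals of a forest poset," *Journal of Algorithms* **15** (1993), 324–340.

[9] Gang Li and Frank Ruskey, "A Gray code for the ideals of acyclic posets," talk at the 26th Southeastern Conference on Combinatorics, Graph Theory, and Computing (1995).

[10] Yue Li and Joe Sawada, "Gray codes for reflectable languages," *Information Processing Letters* **109** (2009), 296–300.

[11] Takeaki Uno, "Two general methods to reduce delay and change of enumeration algorithms," Technical Report NII-2003-004E (Tokyo: National Institute of Informatics, 2003).
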